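\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\REA}{\mathrm{REA}}
\newcommand{\wREA}{\mathrm{wREA}}
\newcommand{\ATR}{\mathrm{ATR}_0}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\dd}{\mathsf{d}}

\begin{document}

\title{On the predicativity of Tarski's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence of fixed points for arbitrary monotone class maps on set-generated complete lattices and pointed dcpo's is shown to be conservative over the constructive set theory CZF for $\Pi^1_1$ sentences. If Set Induction is restricted, the resulting theory has the strength of predicative analysis. If the weak Regular Extension Axiom is added, it proves the consistency of CZF + REA.
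\end{abstract}

\maketitle

\section*{Introduction}

By Tarski's theorem \cite{Ta}, a monotone map on a complete lattice has a fixed point, and indeed a least one. Pataraia \cite{Pa} gave an intuitionistic proof of the same fact for directed complete partial orders (dcpo's) with a bottom element. Both proofs are impredicative. In Aczel's constructive set theory CZF, a non-trivial complete lattice cannot even be shown to be a set \cite{Cu}, and has to be treated as a class generated by a set. A monotone map is then a class function, whose definition may have any logical complexity.

Curi \cite{Cu} proved in $\CZF+\wREA$ that the least fixed point exists when the lattice is set-presented and the map is induced by a bounded inductive definition. Ray \cite{Ray} carried this result over to type theory, and the status of the unrestricted theorems is raised as a question there and in \cite{dJE}. For arbitrary maps, Curi's proof uses the full Separation scheme. Some strong principle is unavoidable: Rathjen \cite{R05} showed that least fixed points of all monotone operators give CZF at least the strength of $\Pi^1_2\text{-CA}_0$, which is far beyond that of $\CZF+\REA$. It would thus seem that one must either restrict the maps or give up predicativity.

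In this paper I show that one can keep all the lattices and all the maps, and give up only leastness. I consider a scheme FP, which implies that for every monotone map on a set-generated complete lattice there is a fixed point between any set of post-fixed points and any set of pre-fixed points above them. When the lattice is a set, this is the whole of Tarski's theorem, including the completeness of the lattice of fixed points. FP also yields fixed points on set-generated pointed dcpo's, and Aczel's Frege structures. These three topics are proposed for investigation at the end of \cite{Cu}. The main result is Theorem \ref{main}:
\begin{center}
\emph{$\CZF+\FP$ is conservative over $\CZF$ for $\Pi^1_1$ sentences.}
\end{center}
In particular the two theories have the same arithmetical theorems. If Set Induction is confined to restricted formulas, the theory with FP has exactly the $\Pi^0_2$ theorems of $\ATR$, and so is predicatively reducible in the strict sense of Feferman and Sch\"utte (Theorem \ref{gamma}). Conservation fails for $\Sigma^1_1$ sentences. It also fails over the system used in \cite{Cu}, as $\CZF+\wREA+\FP$ proves the consistency of $\CZF+\REA$ (Theorem \ref{rea}).

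Fixed points that need not be least are well studied in classical proof theory. Avigad \cite{Av} obtained them in $\ATR$ for positive arithmetical operators by means of pseudohierarchies, and the result holds for monotone $\Delta^1_1$ operators too (B\"artschi; see \cite[Theorem 2.21]{SY}). For $\Sigma$-definable operators in Kripke--Platek set theories, see \cite{Pr,JS,J}. In all these results the complexity of the operator is limited in advance. We shall have to deal with arbitrary formulas, with function spaces, and with maps whose totality is itself proved from FP and Strong Collection.

The tool is a realizability interpretation in which a realizer has two parts. One is a deterministic computation that has no access to sets. The other produces sets, non-deterministically, subject to a $\Sigma^1_1$ condition. In this interpretation every monotone class map is represented by a Borel map, and a single finite realizer certifies all stages of its transfinite iteration. Avigad's argument can then be applied. Sets are modelled by trees as in \cite{A78,Lu}; other forms of many-valued realizability are found in \cite{R12,CFT,Ki}.

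After the preliminaries, FP and its consequences are presented in Section \ref{scheme}. Sections \ref{pseudo}--\ref{realFP} contain the interpretation. The conservation theorems are proved in Section \ref{cons}, and their limits in Section \ref{limits}.

\section{Constructive set theory and second order arithmetic}\label{prelim}

The theory CZF \cite{AR} is based on intuitionistic logic. It has the axioms of Extensionality, Pair, Union and Infinity, and Separation for \emph{restricted} formulas, those in which all quantifiers have the form $\forall x\in a$ or $\exists x\in a$. There are three further schemes. Writing $\mathbf B(a,b,\phi)$ for $(\forall x\in a)(\exists y\in b)\phi\wedge(\forall y\in b)(\exists x\in a)\phi$, they are:
\begin{itemize}
\item[] Strong Collection: $(\forall x\in a)\exists y\,\phi\to\exists b\,\mathbf B(a,b,\phi)$;
\item[] Subset Collection: $\exists c\,\forall u\,\big((\forall x\in a)(\exists y\in b)\phi\to(\exists z\in c)\mathbf B(a,z,\phi)\big)$;
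\item[] Set Induction: $\forall a((\forall x\in a)\phi(x)\to\phi(a))\to\forall a\,\phi(a)$.
\end{itemize}
We take Infinity to say that there is a set $\omega$ whose elements are exactly $\emptyset$ and the sets $y\cup\{y\}$ with $y\in\omega$. By $\CZF_0$ we denote CZF with Set Induction for restricted formulas only. This system still proves restricted induction on $\omega$, the existence of function spaces, and the existence of the primitive recursive functions.

The Regular Extension Axiom REA and its weakening wREA enter the proofs only in Section \ref{limits}. We use there that in $\CZF+\wREA$ the class inductively defined by a set of rules is a set \cite{AR}.

An \emph{arithmetical} formula is built from $\bot$, primitive recursive relations $R(\vec x)$ and atoms $x\in X$, using connectives and quantifiers over $\omega$. A \emph{$\Pi^1_1$ sentence} has the form $(\forall X\subseteq\omega)\phi(X)$ with $\phi$ arithmetical, and a $\Sigma^1_1$ sentence the form $(\exists X\subseteq\omega)\phi(X)$. Membership in $X$ is not assumed decidable.

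Our metatheories are two subsystems of classical second order arithmetic: $\ATR$, and the stronger system BI, which is $\mathrm{ACA}_0$ with induction along well-orderings for all formulas. We need the following facts \cite[Chapter V]{Si}.
\begin{enumerate}
\item[(i)] $\ATR$ proves $\Sigma^1_1$ choice. Hence it proves $\Delta^1_1$ comprehension, and the closure of $\Sigma^1_1$ formulas under number quantifiers.
\item[(ii)] $\ATR$ proves Lusin's theorem: disjoint $\Sigma^1_1$ classes are separated by a Borel set.
\item[(iii)] For each $\Sigma^1_1$ formula, $\ATR$ proves that it does not define the class of well-orderings, whatever its parameters.
\end{enumerate}
The return from BI to CZF is provided by ordinal analysis.

\begin{thm}\label{ord}
Every $\Pi^0_2$ theorem of $\BI$ is provable in $\CZF$. If $\BI$ proves that a primitive recursive tree has no infinite branch, then $\CZF$ proves the scheme of induction on that tree: a property that holds at a node whenever it holds at all its immediate successors holds at every node.
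\end{thm}

\noindent This is a combination of known results. The ordinal of BI is the Bachmann--Howard ordinal \cite{RW,RV}, and CZF proves transfinite induction up to each smaller ordinal (see \cite{GR}). For the second assertion, the analysis of BI gives a cut-free $\omega$-derivation of induction on the tree, of height below that ordinal. Takeuti's method converts it into a primitive recursive assignment of ordinals, with a bound of the same kind, that provably decreases along branches \cite{Ar98,Ar23}. (The proof in \cite{Ar23} is written for $\varepsilon_0$, but uses only the cut-free derivation.)

\section{The fixed point scheme}\label{scheme}

In this section we work in $\CZF_0$. A subset of a partially ordered class is \emph{semidirected} if any two of its elements have an upper bound in it, and \emph{directed} if it is also inhabited.

A \emph{concrete dcpo} on a set $B$ is a partially ordered class $(D,\sqsubseteq)$, with $D\subseteq\Pow(B)$, such that
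\begin{itemize}
\item[$i.$] $D$ and $\sqsubseteq$ are defined by restricted formulas, with parameters;
\item[$ii.$] for every semidirected subset $Z$ of $D$, $\bigcup Z$ is in $D$ and is the join of $Z$.
\end{itemize}
Taking $Z=\{X,Y\}$, one sees that $X\sqsubseteq Y$ implies $X\subseteq Y$. The basic example is $(\Pow(B),\subseteq)$. Our scheme is the following.
\begin{center}
FP: every monotone class map from a concrete dcpo to itself has a fixed point.
\end{center}
The graph of the map may be defined by any formula. By Pataraia's theorem, FP holds in the impredicative set theory IZF.

Let $L$ be a partially ordered class. A subset $B$ \emph{generates} $L$ if, for each $x\in L$, the class $\down x=\{b\in B\mid b\le x\}$ is a set with join $x$. If moreover all subsets of $L$ have joins, $L$ is a \emph{set-generated complete lattice}.

\begin{prop}[$\CZF_0+\FP$]\label{tarski}
Let $f$ be a monotone map on a set-generated complete lattice $L$. Let $P,Q$ be subsets of $L$ such that $p\le f(p)$, $f(q)\le q$ and $p\le q$, for all $p\in P$ and $q\in Q$. Then $f$ has a fixed point that is above all elements of $P$ and below all elements of $Q$.
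\end{prop}

\begin{proof}
Put $a=\bigvee P$, so that $a\le f(a)$. The class $B'=\{b\in B\mid(\forall q\in Q)\,b\in\down q\}$ is a set, by Replacement and Restricted Separation. For $X\subseteq B'$ and $q\in Q$ we have $a\vee\bigvee X\le q$, and so $f(a\vee\bigvee X)\le q$. Thus $X\mapsto\down f(a\vee\bigvee X)$ is a monotone map on $\Pow(B')$. Let $X$ be a fixed point, and $x=\bigvee X$. Then $x$ is below $Q$, and $x=f(a\vee x)\ge f(a)\ge a$. Hence $x=f(x)$.
\end{proof}

\noindent If $L$ is a set, as it is in IZF, one can take for $Q$ all the pre-fixed points above $P$, and obtain the least fixed point above $P$. So in that case Proposition \ref{tarski} says that the fixed points form a complete lattice.

A \emph{set-generated pointed dcpo} is a partially ordered class with a least element $\bot$, joins of directed subsets, and a generating set for which every $\down x$ is directed.

\begin{prop}[$\CZF_0+\FP$]
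Every monotone map $f$ on a set-generated pointed dcpo has a fixed point.
\end{prop}

\begin{proof}
The order on the generating set $B$ is a set, so the semidirected subsets of $B$ form a concrete dcpo under inclusion. Each such $X$ has a join, that of $X\cup\{\bot\}$. If $X$ is a fixed point of $X\mapsto\down f(\bigvee X)$, then $\bigvee X$ is a fixed point of $f$.
\end{proof}

Orders finer than inclusion arise for Frege structures \cite{A80}, which Dybjer \cite{Dy} constructed in type theory by induction-recursion. Let $M$ be a set and $F$ a set of functions $M\to M$. Suppose given injections with pairwise disjoint ranges
\[
\dot=,\dot\wedge,\dot\vee,\dot\to\;:M^2\to M,\qquad \dot\neg:M\to M,\qquad \dot\forall,\dot\exists:F\to M.
\]
Aczel's \emph{logical schemata} concern a collection $P\subseteq M$ of propositions and a collection $T\subseteq P$ of truths. They require that $P$ contain every $a\mathbin{\dot=}b$, be closed under $\dot\neg,\dot\wedge,\dot\vee$, contain $\dot\forall f$ and $\dot\exists f$ when all values of $f$ are in $P$, and contain $a\mathbin{\dot\to}b$ when $a\in P$ and $(a\in T\to b\in P)$. In each case the new proposition is to be in $T$ exactly under the expected condition, e.g.\ $(a\in T\to b\in T)$ for $a\mathbin{\dot\to}b$.

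\begin{prop}[$\CZF_0+\FP$]
There are sets $T\subseteq P\subseteq M$ that satisfy the logical schemata.
\end{prop}

\begin{proof}
We use the operator of \cite{A80}. Regard a pair $(P,T)$ with $T\subseteq P\subseteq M$ as a subset of $2\times M$, and let $(P,T)\sqsubseteq(P',T')$ mean that $P\subseteq P'$ and $T=T'\cap P$. This is a concrete dcpo. Let $P^*$ be the set of elements that the schemata declare to be propositions on the basis of $(P,T)$, and $T^*$ the set of those among them whose truth condition holds. For an element of $P^*$, these conditions consult $T$ only at elements of $P$. So $(P,T)\mapsto(P^*,T^*)$ is monotone, and any fixed point is as required.
\end{proof}

\section{Pseudohierarchies}\label{pseudo}

In this and the next two sections we reason classically, in $\ATR$ unless BI is mentioned. Sets are sets of natural numbers. The following lemma puts the argument of \cite{Av} in the form we need.

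Let $H$ be a Borel map from sets to sets, i.e.\ let $\{(n,S)\mid n\in H(S)\}$ have a Borel code. Let $\preceq$ be a $\Delta^1_1$ relation between sets, not necessarily reflexive or transitive. A \emph{chain} is a sequence $(S_i)_{i\in L}$, indexed by a linear order, with $S_i\preceq S_j$ whenever $i\le j$. For an initial segment $I$ of $L$, put $U_I=\bigcup_{i\in I}H(S_i)$.

\begin{lem}[$\ATR$]\label{ph}
Assume that $U_I\preceq U_J$ for every chain and all initial segments $I\subseteq J$. Then there are a chain and a proper initial segment $I$ such that, for $S=U_I$,
\begin{enumerate}
\item $S\preceq S$, $S_i\preceq S$ for $i\in I$, and $S\preceq S_i$ for $i\notin I$;
\item $\bigcap_{i\notin I}H(S_i)\subseteq S$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a chain a \emph{hierarchy} if $S_j=\bigcup_{i<j}H(S_i)$ for all $j$, and for each $n\in U_L$ there is a least $i$ with $n\in H(S_i)$.

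Every well-ordering $L$ carries a hierarchy. Indeed, $H$ is evaluated by an arithmetical recursion along a fixed well-ordering. So the equations $S_j=\bigcup_{i<j}H(S_i)$ are solved by one arithmetical recursion along a product of well-orderings. If $(S_i)_{i<j}$ is a chain, the assumption gives $S_i\preceq S_j$ for all $i\le j$. By $\Delta^1_1$ comprehension and induction along $L$, the whole sequence is a chain. The last condition holds since $L$ is well-ordered.

The statement that $L$ is a linear order carrying a hierarchy is $\Sigma^1_1$. By (iii), it holds for some $L$ with a descending sequence $i_0>i_1>\cdots$. Let $I=\{i\mid\forall k\ i<i_k\}$. Then (1) is an instance of the assumption. If $n\in H(S_i)$ for all $i\notin I$, the least $i$ with $n\in H(S_i)$ satisfies $i\le i_{k+1}<i_k$ for all $k$. So it belongs to $I$, and $n\in S$.
\end{proof}

\section{A realizability interpretation}\label{real}

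Fix an untyped $\lambda$-calculus with pairs, projections $\pi_0,\pi_1$, numerals with successor, predecessor and test for zero, and infinitely many constants. The \emph{values} are the numerals, the constants, the closed abstractions, and pairs of values. Evaluation is call-by-value, from left to right. Terms are identified with their codes. A \emph{program} is a closed term without constants.

The behaviour of the constants is given by a parameter $\delta$. This is an arbitrary partial function that assigns to a constant $c$ and a value $v$ either a closed term, to which $c\,v$ then reduces, or the symbol $\exit$, which stops the whole evaluation. So a closed term \emph{returns} a value, \emph{exits}, or does neither. All that follows is uniform in $\delta$. Only Theorem \ref{main} needs a non-empty $\delta$, and on a first reading one may assume that nothing exits.

A \emph{name} is a non-empty well-founded tree $x$ of finite sequences of values. Its set of \emph{labels} is $|x|=\{k\mid\pr k\in x\}$, and its \emph{child} $x_k$ is the subtree above $\pr k$. A name is specified by giving its labels and its children.

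We treat restricted quantifiers as primitive, with axioms relating them to the unrestricted ones. For a value $e$ and a restricted formula with names as parameters, define:
\[
\begin{array}{lcl}
e\Vdash\bot&&\text{never};\\
e\Vdash\theta_0\wedge\theta_1&\text{iff}&e=\pr{e_0,e_1},\ e_0\Vdash\theta_0\text{ and }e_1\Vdash\theta_1;\\
e\Vdash\theta_0\vee\theta_1&\text{iff}&e=\pr{i,e'},\ i\in\{0,1\}\text{ and }e'\Vdash\theta_i;\\
e\Vdash\theta_0\to\theta_1&\text{iff}&e\,v\Vdash\theta_1\text{ for all values }v\Vdash\theta_0;\\
e\Vdash(\forall x\in a)\theta(x)&\text{iff}&e\,k\Vdash\theta(a_k)\text{ for all }k\in|a|;\\
e\Vdash(\exists x\in a)\theta(x)&\text{iff}&e=\pr{k,e'},\ k\in|a|\text{ and }e'\Vdash\theta(a_k).
\end{array}
\]
Here, for a closed term $t$, $t\Vdash\theta$ means that $t$ exits or returns a value realizing $\theta$. The formula $x\in y$ is realized as $(\exists v\in y)\,x=v$, and $x=y$ as
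\[
(\forall u\in x)(\exists v\in y)\,u=v\ \wedge\ (\forall v\in y)(\exists u\in x)\,u=v .
\]

The last clause is an arithmetical recursion on the tree $x$. So, given finitely many names, the table of realizers of equations between their subtrees is the unique set satisfying a certain arithmetical condition. For restricted $\theta$, the relation $e\Vdash\theta(\vec x)$ is arithmetical in this table, and hence \emph{is $\Delta^1_1$ on names}.

Let $\rho$ be a constant-free value such that $\rho\,k$ returns $\pr{k,\pr{\rho,\rho}}$. By induction on $x$, the value $\refl=\pr{\rho,\rho}$ realizes $x=x$ for every name $x$. Symmetry and transitivity are likewise realized by recursive programs, which respectively interchange and compose the components of their arguments. The inductions are arithmetical in the tables.

\smallskip

We turn to arbitrary formulas. A \emph{realizer} is a pair $r=(e,A)$ of a value $e$, its \emph{finite part}, and a set $A$, its \emph{set part}. An \emph{operation} consists of a closed term $p$ and a $\Sigma^1_1$ formula $Q$, with set parameters. On arguments $r_1,\dots,r_n$ with finite parts $e_1,\dots,e_n$, it evaluates $p\,e_1\cdots e_n$. If this returns $e$, the \emph{results} of the operation are all the realizers $(e,C)$ such that $Q(r_1,\dots,r_n,C)$. The property that we shall use constantly is this:
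\begin{center}
\emph{the finite part of a result depends only on the finite parts of the arguments.}
\end{center}

Operations are closed under composition, since existential set quantifiers preserve $\Sigma^1_1$. They are also closed under definition by cases on finite parts. Fix a universal $\Sigma^1_1$ formula $\mathrm{Un}(A,s,C)$, in which $A$ codes an index and parameters, such that $\mathrm{Un}(\emptyset,s,C)$ holds just when $C=\emptyset$. The \emph{application} $r\,s$ of $r=(e,A)$ to $s=(v,A')$ is the operation that evaluates $e\,v$ and has the condition $\mathrm{Un}(A,s,C)$. For each operation $O(\vec r,s)$ there is a single-valued operation $\vec r\mapsto\lambda s.O(\vec r,s)$, whose result behaves under application as $O(\vec r,-)$. Its finite part is $\lambda v.p\,\vec e\,v$, and its set part codes $Q$, the parameters of $Q$, and $\vec r$.

We say that an operation, on given arguments, \emph{realizes} $\phi$ if its term exits, or else it has at least one result and all its results realize $\phi$. Let $A_i=\{n\mid 2n+i\in A\}$ for $i=0,1$. For $r=(e,A)$ define:
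\[
\begin{array}{lcl}
r\Vdash\theta&\text{iff}&e\Vdash\theta,\text{ for $\theta$ atomic or }\bot;\\
r\Vdash\phi_0\wedge\phi_1&\text{iff}&e=\pr{e_0,e_1}\text{ and }(e_i,A_i)\Vdash\phi_i\text{ for }i=0,1;\\
r\Vdash\phi_0\vee\phi_1&\text{iff}&e=\pr{i,e'},\ i\in\{0,1\}\text{ and }(e',A)\Vdash\phi_i;\\
r\Vdash\phi_0\to\phi_1&\text{iff}&r\,s\text{ realizes }\phi_1\text{ for all }s\Vdash\phi_0;\\
r\Vdash(\forall x\in a)\phi(x)&\text{iff}&r\,(k,\emptyset)\text{ realizes }\phi(a_k)\text{ for all }k\in|a|;\\
r\Vdash(\exists x\in a)\phi(x)&\text{iff}&e=\pr{k,e'},\ k\in|a|\text{ and }(e',A)\Vdash\phi(a_k);\\
r\Vdash\forall x\,\phi(x)&\text{iff}&r\,(0,x)\text{ realizes }\phi(x)\text{ for all names }x;\\
r\Vdash\exists x\,\phi(x)&\text{iff}&A_0\text{ is a name and }(e,A_1)\Vdash\phi(A_0).
\end{array}
\]
A name $x$ is always passed to an operation as $(0,x)$, so finite parts never depend on names.

\begin{lem}\label{restr}
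Let $\theta$ be restricted. If $(e,A)\Vdash\theta$ then $e\Vdash\theta$, and if $e\Vdash\theta$ then $(e,\emptyset)\Vdash\theta$.
\end{lem}

\begin{proof}
By simultaneous induction on $\theta$. Let $(e,A)\Vdash\theta_0\to\theta_1$ and $v\Vdash\theta_0$. Then $(v,\emptyset)\Vdash\theta_0$, so $e\,v$ exits or returns the finite part of some realizer of $\theta_1$. Hence $e\,v\Vdash\theta_1$. Conversely, let $e\Vdash\theta_0\to\theta_1$ and $(v,A')\Vdash\theta_0$. Then $e\,v$ exits or returns some $e'\Vdash\theta_1$, and the only result of $(e,\emptyset)(v,A')$ is $(e',\emptyset)$. The restricted universal quantifier is treated in the same way, and the other cases are immediate.
\end{proof}

\noindent We shall use this lemma tacitly.

\begin{thm}\label{sound}
Suppose that $\CZF_0$ derives $\psi(\vec x)$ from $\phi_1(\vec x),\dots,\phi_n(\vec x)$. There is an operation, whose term is a program, such that $\ATR$ proves: for every $\delta$, on names $\vec x$ and realizers $r_i\Vdash\phi_i(\vec x)$ the operation realizes $\psi(\vec x)$. The same holds with $\CZF$ and $\BI$ in place of $\CZF_0$ and $\ATR$.
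\end{thm}

\begin{proof}
The proof is by external induction on the derivation.

\emph{Logic.} Suppose that one operation realizes $\phi$, and a second realizes $\psi$ on every realizer of $\phi$. Then their composite realizes $\psi$. An operation realizing $\bot$ must exit, and so realizes everything. The rules of natural deduction are therefore interpreted as usual, by pairing, projection, cases, application and abstraction. Substitution of equals is realized by induction on the formula, starting from symmetry and transitivity. From a realizer of $(\forall x\in a)\phi$ one obtains a realizer of $\forall x(x\in a\to\phi)$ by substitution. For the converse, given $k$, one supplies the name $a_k$ and the realizer $\pr{k,\refl}$ of $a_k\in a$. The existential quantifier is similar.

\emph{Elementary axioms.} Extensionality holds by the clause for equality. Pair, Union, Infinity and Restricted Separation can each be written as $\exists x\,\theta$ with $\theta$ restricted. The witnesses are as follows.
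\begin{itemize}
\item Pair: labels $0,1$, with the two given names as children.
\item Union: labels $\pr{k,l}$ for $k\in|a|$ and $l\in|a_k|$, with children $(a_k)_l$.
\item Separation for $\chi$: labels $\pr{k,e}$ for $k\in|a|$ and $e\Vdash\chi(a_k)$, with children $a_k$.
\item Infinity: the name $\bar\omega$ with all numerals $n$ as labels and children $\bar n$, where $\bar n$ has labels $m<n$ and children $\bar m$.
\end{itemize}
Each witness is uniformly $\Delta^1_1$ in the parameters, so it is produced by an operation. A program realizing $\theta$ only has to rearrange or compare labels and supply $\refl$.

\emph{Strong Collection.} Let $r=(e,A)\Vdash(\forall x\in a)\exists y\,\phi$. Let $E$ be the set of $k\in|a|$ for which $e\,k$ returns a value; for the other $k\in|a|$ it exits. Consider the sequences $(C^k)_{k\in E}$ in which $C^k$ is the set part of a result of $r\,(k,\emptyset)$. By $\Sigma^1_1$ choice, being such a sequence is a $\Sigma^1_1$ condition, and one exists. For any such sequence, let $b$ have labels $E$ and children $(C^k)_0$. Then both conjuncts of $\mathbf B(a,b,\phi)$ are realized by the abstraction of $k\mapsto(\pr{k,e\,k},(C^k)_1)$. Its finite part does not depend on the sequence. So we have an operation, with one result for each sequence.

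\emph{Subset Collection.} Let $a,b$ be names. For each value $f$, let $z_f$ have as labels those $k\in|a|$ for which $f\,k$ returns a pair $\pr{l,e}$ with $l\in|b|$, the child at $k$ being $b_l$. Let $c$ have all values $f$ as labels, and children $z_f$. Suppose that $r=(f,A)\Vdash(\forall x\in a)(\exists y\in b)\phi$, for some $u$. Replacing $l$ by $k$ in the results $(\pr{l,e},C)$ of $r\,(k,\emptyset)$ gives a realizer of both conjuncts of $\mathbf B(a,z_f,\phi)$. Moreover the label $f$ of $z_f$ is the finite part of $r$.

\emph{Set Induction.} Let $r=(e,A)$ realize the premise. By a fixed point combinator, compute from $e$ a value $t$ such that $t\,k$ reduces to $e\,0\,t$ for every $k$. Applying $r$ to the name without labels, and then to $(t,\emptyset)$, we see that $e\,0\,t$ exits or returns a value $e'$. We use $e\,0\,t$ as the term for $\phi(a)$, whatever $a$ is, so we may assume that it returns $e'$. Let $a$ be a name, and write $a_\sigma$ for its subtree above $\sigma$.

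If $\phi$ is restricted, then $\{\sigma\in a\mid e'\Vdash\phi(a_\sigma)\}$ is a set. If it contains the immediate successors of $\sigma$, then $(t,\emptyset)\Vdash(\forall x\in a_\sigma)\phi(x)$, and so it contains $\sigma$. Hence $(e',\emptyset)\Vdash\phi(a)$.

For arbitrary $\phi$ we work in BI. Call $(C^\sigma)_{\sigma\in a}$ a \emph{solution} if each $(e',C^\sigma)$ is a result of $r\,(0,a_\sigma)\,(t,A^\sigma)$, where $A^\sigma$ is the canonical code of the map $k\mapsto C^{\sigma*k}$. This is a $\Sigma^1_1$ condition. By induction on the tree and $\Sigma^1_1$ choice, every $a_\sigma$ has a solution. By another induction, $(e',C^\sigma)\Vdash\phi(a_\sigma)$ for every solution and every $\sigma$. The results of our operation are the realizers found at the roots of solutions.
\end{proof}

\section{Realizing the fixed point scheme}\label{realFP}

\begin{thm}\label{soundFP}
Theorem \ref{sound} holds for $\CZF_0+\FP$ and $\ATR$, and for $\CZF+\FP$ and $\BI$.
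\end{thm}

Fix an instance of FP. We understand $X\sqsubseteq Y$ to include the condition $X,Y\in D$, and write $\Phi(X,Y)$ for the graph of the map. Fix names for the parameters, among them a name $b$ for $B$. Let $h$ be a realizer of the hypothesis that $D$ is a concrete dcpo and $\Phi$ defines a monotone map on it. We must realize $\exists X\,\Phi(X,X)$. An \emph{$h$-program} is a program, depending only on the instance, applied to the finite part of $h$. By Theorem \ref{sound}, every inference that is derivable from the hypothesis acts on finite parts by an $h$-program.

Let $K$ be the set of values $\pr{k,j}$ with $k\in|b|$, and put $b(\pr{k,j})=b_k$. For $S\subseteq K$, let $\wh S$ be the name with labels $n\in S$ and children $b(n)$.

We need two lemmas. The first says that one realizer serves for the unions of all chains, whatever their length.

\begin{lem}\label{chains}
There is an $h$-program $c$ with the following property. Let $t$ be a value, and $(T_i)_{i\in L}$ a family of subsets of $K$, indexed by a linear order, with $t\,0\Vdash\wh{T_i}\sqsubseteq\wh{T_j}$ for $i\le j$. Put $U_I=\bigcup_{i\in I}T_i$. Then $c\,t\Vdash\wh{U_I}\sqsubseteq\wh{U_J}$ for all initial segments $I\subseteq J$.
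\end{lem}

\begin{proof}
An \emph{expression} is a value $\pr{0,n}$ with $n\in U_J$, or a value $\pr{1,\pr{s,s'}}$ with $s,s'$ expressions. We assign an index $i(s)\in J$ to each expression. For $s=\pr{0,n}$ take the numerically least $i\in I$ with $n\in T_i$, if there is one, and otherwise the numerically least such $i\in J$. For $\pr{1,\pr{s,s'}}$ take the greater of $i(s)$ and $i(s')$ in $L$.

Let $z'$ have the expressions $s$ as labels, and children $\wh{T_{i(s)}}$. Let $z$ be its restriction to the expressions built from elements of $U_I$. Then:
\begin{itemize}
\item $\lambda s.\pr{s,\refl}$ realizes $z\subseteq z'$;
\item $\lambda s\lambda s'.\pr{\pr{1,\pr{s,s'}},\pr{t\,0,t\,0}}$ realizes that $z$ is semidirected for $\sqsubseteq$;
\item $\lambda n.\pr{\pr{0,n},\pr{n,\refl}}$ realizes $(\forall x\in\wh{U_I})(\exists Y\in z)\,x\in Y$;
\item $\lambda s\lambda n.\pr{n,\refl}$ realizes $(\forall Y\in z)(\forall x\in Y)\,x\in\wh{U_I}$.
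\end{itemize}
The last three assertions also hold for $z'$ and $U_J$, and all these values depend on $t$ alone. Now it is derivable from the hypothesis that $\bigcup Z\sqsubseteq\bigcup Z'$ whenever $Z\subseteq Z'$ are semidirected. This inference gives $c$.
\end{proof}

The second lemma represents $\Phi$ by a Borel map. For a value $o$, let
\[
S\preceq_o S'\iff S,S'\subseteq K\text{ and }o\Vdash\wh S\sqsubseteq\wh{S'} .
\]
This relation is $\Delta^1_1$. Call $S$ \emph{good} if $S\preceq_oS$.

\begin{lem}\label{borel}
Suppose that $\emptyset$ is good. Then certain fixed $h$-programs, applied to $o$, either exit or return values $g,\varepsilon,m,\mu$ with the following property. There are a $\Sigma^1_1$ relation $G$, defined uniformly from $o$, $h$ and the parameters, and a Borel map $H$, such that for all good $S,S'$:
\begin{enumerate}
\item $H(S)\subseteq K$, and there are $T,C$ with $G(S,T,C)$;
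\item if $G(S,T,C)$, then $T\subseteq K$, $(g,C)\Vdash\Phi(\wh S,\wh T)$ and $\varepsilon\Vdash\wh T=\wh{H(S)}$;
\item if $S\preceq_oS'$, then $m\Vdash\wh{H(S)}\sqsubseteq\wh{H(S')}$ and $\mu\Vdash\wh{H(S)}\subseteq\wh{H(S')}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since there is a good set, each computation below exits or returns a value. We assume that none exits.

From $X\sqsubseteq X$ one derives $\exists Y(Y\subseteq B\wedge\Phi(X,Y))$. Apply the corresponding operation to $\wh S$ and $(o,\emptyset)$, for $S$ good. Each result provides a name $y$, a value $\iota\Vdash y\subseteq b$, and a realizer of $\Phi(\wh S,y)$. Both $\iota$ and the finite part of that realizer depend on $o$ only. For $j\in|y|$, the term $\iota\,j$ exits or returns some $\pr{k_j,q_j}$ with $q_j\Vdash y_j=b_{k_j}$. Put
\[
T=\{\pr{k_j,j}\mid j\in|y|\text{ and }\iota\,j\text{ returns a value}\}.
\]
The maps $j\mapsto\pr{\pr{k_j,j},q_j}$ and $\pr{k,j}\mapsto\pr{j,q_j}$ are computed from $\iota$, and together realize $y=\wh T$. Substitution then yields realizers $(g,C)$ of $\Phi(\wh S,\wh T)$, where $g$ depends on $o$ only. Let $G(S,T,C)$ say that $T$ and $C$ arise from $S$ in this way. This relation is $\Sigma^1_1$.

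Monotonicity gives the inference
\begin{equation}\label{mono}
X\sqsubseteq X',\ \Phi(X,Y),\ \Phi(X',Y')\ \vdash\ Y\sqsubseteq Y'\wedge Y\subseteq Y'.
\end{equation}
Use it with $X=X'=\wh S$ and finite parts $o,g,g$. We get one value $\nu$ such that $\nu\Vdash\wh T\subseteq\wh{T'}$ whenever $S$ is good, $G(S,T,C)$ and $G(S,T',C')$. Therefore the following $\Sigma^1_1$ classes of pairs $(n,S)$, with $S$ good, are disjoint:
\begin{align*}
E_1&:\quad\exists T,C\ \big(G(S,T,C)\text{ and }n\in T\big),\\
E_0&:\quad\exists T,C\ \big(G(S,T,C)\text{ and not }(n\in K\text{ and }\nu\,n\Vdash b(n)\in\wh T)\big).
\end{align*}
By Lusin's theorem, some Borel set contains $E_1$ and misses $E_0$. Let $H(S)$ be its section at $S$. If $S$ is good and $G(S,T,C)$, then $T\subseteq H(S)\subseteq K$ and $\nu\Vdash\wh{H(S)}\subseteq\wh T$. The opposite inclusion is realized by $\lambda n.\pr{n,\refl}$, so Extensionality gives $\varepsilon$.

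By substitution there is a value $g'$, computed from $g$ and $\varepsilon$, such that $\Phi(\wh S,\wh{H(S)})$ has a realizer with finite part $g'$ for every good $S$. A second use of (\ref{mono}), with finite parts $o,g',g'$, gives $m$ and $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{soundFP}]
Let $M$ be the $h$-program that computes $m$ from $o$. By a fixed point combinator, form a value $t$ such that
\[
t\,0\quad\text{reduces to}\quad M\,(c\,t).
\]
The term of our operation carries out the computations below in the order in which they are mentioned. If one of them exits there is nothing more to prove, so assume that none does.

The empty family satisfies the hypothesis of Lemma \ref{chains}, whatever $t$ is. Hence $c\,t$ returns a value $o$ with $\emptyset\preceq_o\emptyset$. Apply Lemma \ref{borel} to $o$. Then $t\,0$ returns $m$.

If $(S_i)_{i\in L}$ is a chain for $\preceq_o$, then $t\,0\Vdash\wh{H(S_i)}\sqsubseteq\wh{H(S_j)}$ for $i\le j$, by Lemma \ref{borel}(3). As $c\,t$ returns $o$, Lemma \ref{chains} gives $U_I\preceq_oU_J$ for initial segments $I\subseteq J$. So Lemma \ref{ph} applies. Let $(S_i)_{i\in L}$, $I$ and $S$ be as in its conclusion. The set $S$ is good, and we claim that $\mu$ realizes both inclusions between $\wh S$ and $\wh{H(S)}$.

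Let $n\in S$. Then $n\in H(S_i)$ for some $i\in I$. Since $S_i\preceq_oS$, we have $\mu\,n\Vdash b(n)\in\wh{H(S)}$.

Let $n\in H(S)$. For every $i\notin I$ we have $S\preceq_oS_i$, and so $\mu\,n\Vdash b(n)\in\wh{H(S_i)}$. There is such an $i$, so $\mu\,n$ exits or returns a pair $\pr{n',q}$ with $q\Vdash b(n)=b(n')$. The pair does not depend on $i$. Thus $n'\in\bigcap_{i\notin I}H(S_i)\subseteq S$, and $\mu\,n\Vdash b(n)\in\wh S$. This proves the claim.

From $\varepsilon$ and $\mu$, Extensionality and transitivity compute a value $\varepsilon'$ that realizes $\wh T=\wh S$, for this $S$ and any $T,C$ with $G(S,T,C)$. We have shown that the $\Sigma^1_1$ condition
\[
S\text{ is good},\qquad G(S,T,C),\qquad\varepsilon'\Vdash\wh T=\wh S
\]
is satisfied by some triple $(S,T,C)$. The condition does not mention $H$, and is uniform in $h$ and the parameters. For \emph{every} triple satisfying it, substitution applied to $(g,C)$ and $\varepsilon'$ realizes $\Phi(\wh S,\wh S)$, with a finite part that does not depend on the triple. The results of our operation are the realizers of $\exists X\,\Phi(X,X)$ so obtained, with witness $\wh S$.
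\end{proof}

\section{The conservation theorems}\label{cons}

We first describe arithmetic in the interpretation. In set theory, a primitive recursive function $f$ is represented by its graph, which is characterized by a restricted formula expressing the recursion equations. Interpret the graph by the name whose labels are the tuples $\vec n$, the child at $\vec n$ being the ordered tuple of the names $\bar n_1,\bar n_2,\dots,\overline{f(\vec n)}$. As $f$ is computed by a program, the characterizing formula is realized by a program. For $n\ne m$, the formula $\bar n\neq\bar m$ is realized uniformly in $n,m$, because one of the two names is a child of the other and $\CZF_0\vdash x\notin x$.

Consequently, for each closed instance $\psi$ of a given primitive recursive relation there is a program $\rho_\psi$, primitive recursive in $\psi$, that realizes $\psi$ if $\psi$ is true and $\neg\psi$ if $\psi$ is false. Arithmetical formulas become restricted formulas, with $\bar\omega$ and the graphs as parameters.

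\begin{thm}\label{main}
Every $\Pi^1_1$ sentence provable in $\CZF+\FP$ is provable in $\CZF$.
\end{thm}

\noindent It would not be enough to know that the sentence is provable in BI, since BI is classical. We shall extract from its realizer an intuitionistic infinitary derivation, in the manner of normalization by evaluation \cite{BS}. For earlier arithmetical conservation theorems for constructive set theories, see \cite{Go}.

\begin{proof}
Suppose that $\CZF+\FP\vdash(\forall X\subseteq\omega)\phi$. Let $\mathcal S$ consist of $\bot$ and the instances of subformulas of $\phi$ without free number variables. The \emph{components} $\psi_i$ of $\psi\in\mathcal S$ are its two immediate subformulas if its main symbol is a binary connective, and its numerical instances if its main symbol is a quantifier. Reserve two constants $\uu_\psi,\dd_\psi$ for each $\psi\in\mathcal S$. Let $[\psi]$ be the term $\uu_\psi$ if $\psi$ is universal or an implication, and $\uu_\psi\,0$ otherwise. Interpret $X$ by the name with labels $\pr{n,\uu_{n\in X}}$ and children $\bar n$.

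The constants reduce as follows, where $*$ marks a free choice.
\[
\begin{array}{l|l|l}
\psi&\uu_\psi\,v&\dd_\psi\,v\\ \hline
\bot&\exit&\text{no rule}\\
R(\vec n)\text{, true}&\rho_\psi&\exit\\
R(\vec n)\text{, false}&\exit&\dd_\bot(\rho_\psi\,v)\\
n\in X&\pr{\pr{n,\uu_\psi},\refl}&\text{for }v=\pr{\pr{k,\uu_{k\in X}},q}:\\
&&\quad\exit\text{ if }k=n,\text{ else }\dd_\bot(\rho_{n=k}\,q)\\
\wedge&\pr{[\psi_0],[\psi_1]}&\dd_{\psi_i}(\pi_iv)\quad(*\,i)\\
\forall&[\psi_v]\text{, for $v$ a numeral}&\dd_{\psi_i}(v\,i)\quad(*\,i)\\
\vee,\ \exists&\pr{i,[\psi_i]}\quad(*\,i)&\dd_{\psi_i}w\text{, for }v=\pr{i,w}\\
\to&\dd_{\psi_0}v\text{ or }[\psi_1]\quad(*)&\dd_{\psi_1}(v\,[\psi_0])
\end{array}
\]
Making one choice for each redex determines a parameter $\delta$.

\smallskip
\emph{Termination.} We argue in BI, for any such $\delta$. For all $\psi\in\mathcal S$,
\begin{equation}\label{ud}
[\psi]\Vdash\psi,\qquad\text{and}\qquad\dd_\psi\,v\text{ exits whenever }v\Vdash\psi .
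\end{equation}
This is read off the table, by external induction on the subformulas of $\phi$. If $\psi$ is a false $R(\vec n)$ and $v\Vdash\psi$, then $\rho_\psi\,v\Vdash\bot$, which means that $\rho_\psi\,v$ exits. Every realizer of $n\in X$ has the displayed form, with $q\Vdash\bar n=\bar k$, and the same reasoning applies. Let $\psi$ be an implication. If $v\Vdash\psi_0$, then $\dd_{\psi_0}v$ exits, so both possible reducts of $\uu_\psi\,v$ realize $\psi_1$. If $v\Vdash\psi$, then $v\,[\psi_0]\Vdash\psi_1$, so $\dd_{\psi_1}(v\,[\psi_0])$ exits. The remaining cases are immediate from the clauses of realizability.

The formula $X\subseteq\omega$ is realized by the program $\lambda k.\pr{\pi_0k,\refl}$. So by Theorem \ref{soundFP} there is a program $p$, independent of $\delta$, with $p\Vdash\phi$. By (\ref{ud}), $\dd_\phi\,p$ exits for every $\delta$.

A term $\dd_\psi\,t$ never returns a value. So when $\dd_{\psi_0}v$ is produced inside a larger term, we may discard the surrounding term without affecting the outcome. With this convention, every term in the evaluation of $\dd_\phi\,p$ has the form $\dd_\chi\,t$, with no $\dd$-constant in $t$. A \emph{run} is a finite reduction sequence from $\dd_\phi\,p$ in which equal redexes are always contracted in the same way. The runs form a primitive recursive tree.

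The choices made in a run, or along an infinite branch, extend to a parameter $\delta$, for which evaluation is deterministic and exits. Hence BI proves:
\begin{itemize}
\item[(a)] the tree of runs has no infinite branch;
\item[(b)] no term occurs twice in a run;
\item[(c)] the last term of a run can be reduced, or exits at the next step.
\end{itemize}
Statements (b) and (c) are $\Pi^0_1$. By Theorem \ref{ord}, CZF proves (b), (c), and induction on the tree of runs.

\smallskip
\emph{Truth.} We now argue in CZF, for an arbitrary $X\subseteq\omega$. Truth of members of $\mathcal S$ is definable, as $\phi$ has finitely many subformulas. The \emph{hypotheses} of a run are those $\psi$ for which $\uu_\psi$ occurs in it. Its \emph{goal} is $\chi$, where $\dd_\chi\,t$ is its last term. Call a run \emph{valid} if the truth of its hypotheses implies the truth of its goal.

Consider a run whose one-step extensions are valid and whose hypotheses are true. We show that its goal is true, distinguishing cases on the next step, which exists by (c).

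If the step is an exit, then by the table some hypothesis is false, or the goal is a true $R(\vec n)$, or the goal is a hypothesis $n\in X$. If the step is an ordinary reduction, or contracts $\uu_\psi\,v$ with $\psi$ atomic, a conjunction or universal, then the goal is unchanged and any new hypotheses follow from the old.

Suppose that it contracts $\uu_\psi\,v$ with $\psi$ a disjunction or existential. If this redex was contracted before, the unique extension has no new hypothesis. Otherwise all choices are available. As $\psi$ is true it has a true component, and we use the corresponding extension.

Suppose that it contracts $\uu_\psi\,v$ with $\psi$ an implication. If this redex was contracted before, then the choice was $[\psi_1]$, for otherwise the extension would contain $\dd_{\psi_0}v$ twice. So there is no new hypothesis. If not, both choices are available. The first extension shows that $\psi_0$ is true. Then $\psi_1$ is true, and the second extension shows that the goal is true.

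Suppose finally that it contracts $\dd_\chi\,v$. By (b), all choices are available. The extensions then supply the premises of an introduction rule for $\chi$, or of the inference of $\chi$ from $\bot$.

By induction, all runs are valid. The run consisting of $\dd_\phi\,p$ alone has no hypotheses, because $p$ is a program. Hence $\phi$ is true.
\end{proof}

The theory $\ATR$ has the Feferman--Sch\"utte ordinal $\Gamma_0$. The next theorem therefore shows that the results of Section \ref{scheme} are predicatively reducible in the strict sense.

\begin{thm}\label{gamma}
$\CZF_0+\FP$ and $\ATR$ prove the same $\Pi^0_2$ sentences.
\end{thm}

\begin{proof}
If $\CZF_0+\FP$ proves $\forall x\exists y\,R(x,y)$, then $\ATR$ proves that it is realized for $\delta=\emptyset$. Nothing exits in this case, so false instances of $R$ have no realizers, and the sentence is true.

Conversely, let $\ATR$ prove $\forall x\exists y\,R(x,y)$. By \cite{Av}, it is provable in Peano arithmetic extended by finitely many predicates $P_k$, with induction for all formulas and axioms $\forall n(P_k(n)\leftrightarrow A_k(n,P_k))$. Here $A_k$ is positive in $P_k$ and may contain the earlier predicates. In $\CZF_0+\FP$, fix $x$, and use the negative translation with $q\equiv\exists y\,R(x,y)$ in place of $\bot$. Once the earlier predicates have been interpreted by sets, the translation of $A_k$ is a restricted formula, and defines a monotone map on $\Pow(\omega)$. Interpret $P_k$ by a fixed point. The translated axioms hold, all instances of induction being restricted. We obtain $(q\to q)\to q$, and so $q$.
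\end{proof}

\section{The limits of conservation}\label{limits}

We show first that Theorem \ref{main} does not extend to $\Sigma^1_1$ sentences.

\begin{prop}
There is an arithmetical formula $A(n,X)$, provably monotone in $X$, such that $\CZF$ does not prove $(\exists X\subseteq\omega)(\forall n\in\omega)(n\in X\leftrightarrow A(n,X))$.
\end{prop}

\begin{proof}
By \cite{Gr}, some positive arithmetical formula has no hyperarithmetical fixed point. Let $A$ be its negative translation. Repeat Section \ref{real} with $\delta=\emptyset$ and with set quantifiers ranging over the hyperarithmetical sets, a name being a hyperarithmetical tree that is really well-founded. The proof of Theorem \ref{sound} used only arithmetical comprehension, $\Sigma^1_1$ choice, and arithmetical recursion and induction along names. All of these remain true, so all theorems of CZF are realized.

For a name $x$, the set $X=\{n\mid\bar n\in x\text{ is realized}\}$ is hyperarithmetical. By the usual induction, a negatively translated formula about $x$ is true of $X$ if it is realized, and is realized by a canonical program if it is true of $X$. So if $x$ were realized to be a fixed point of $A$, then $X$ would be a hyperarithmetical fixed point.
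\end{proof}

Over $\CZF+\wREA$, even conservation for $\Pi^0_1$ sentences fails. The idea of treating negative occurrences by the square of an antitone map comes from logic programming \cite{VG}.

\begin{thm}[$\CZF+\wREA+\FP$]\label{rea}
The theory $\CZF+\REA$ is consistent.
\end{thm}

\begin{proof}
The consistency of $\CZF+\REA$ follows finitistically from that of Feferman's intuitionistic theory $\mathrm T_0$ \cite{Tu}, so it suffices to construct a set model of $\mathrm T_0$. In this theory certain elements of an applicative structure are classifications, and have extensions. The classifications are closed under generators for elementary comprehension, join and inductive generation \cite{Fe,Tu}. We use Kleene application on $\omega$, and code the generators by injective recursive functions with disjoint ranges.

For $Z\subseteq\omega\times\omega$ write $Z_a=\{x\mid(a,x)\in Z\}$. Given $Y\subseteq\omega\times\omega$, let $\Theta(Y)$ be the least $Z$ such that, for each code $c$ on the left, $Z_c$ includes the set on the right:
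\[
\begin{array}{ll}
\mathsf{emp},\ \mathsf{nat},\ \mathsf{id}&\emptyset,\quad\omega,\quad\{\pr{x,x}\mid x\in\omega\}\\
\mathsf{and}(a,b),\ \mathsf{or}(a,b)&Z_a\cap Z_b,\quad Z_a\cup Z_b\\
\mathsf{imp}(a,b)&\{x\mid x\in Y_a\to x\in Z_b\}\\
\mathsf{all}(a),\ \mathsf{ex}(a)&\{x\mid\forall y\,\pr{x,y}\in Z_a\},\quad\{x\mid\exists y\,\pr{x,y}\in Z_a\}\\
\mathsf{inv}(f,a)&\{x\mid fx\in Z_a\}\\
\mathsf{j}(a,f)&\{\pr{x,y}\mid x\in Z_a\wedge y\in Z_{fx}\}\\
\mathsf{i}(a,r)&\{x\in Z_a\mid\forall y(\pr{y,x}\in Y_r\to y\in Z_{\mathsf i(a,r)})\}.
\end{array}
\]
These conditions amount to a set of rules, so $\Theta(Y)$ is a set by wREA. By minimality the inclusions are equalities. Also, $Z_{\mathsf i(a,r)}$ is the least set $W$ such that
\[
\{x\in Z_a\mid\forall y(\pr{y,x}\in Y_r\to y\in W)\}\subseteq W,
\]
since intersecting this one section of $Z$ with such a $W$ preserves all the conditions.

The map $\Theta$ is antitone. By FP, $\Theta\circ\Theta$ has a fixed point $X$. Put $Y=\Theta(X)$, so that $X=\Theta(Y)$. Declare $a$ to be a classification when $X_a=Y_a$, with extension $X_a$.

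Let $c$ be obtained by applying a generator to classifications; for $\mathsf j(a,f)$ this means that $a$, and $fx$ for all $x\in X_a$, are classifications. The descriptions of $X_c$ and of $Y_c$ just given then coincide. So $c$ is a classification, and its extension is the one that $\mathrm T_0$ prescribes. In this model every formula defines a set. Hence induction on $\omega$, and induction on the sets $X_{\mathsf i(a,r)}$, hold for all formulas. As CZF proves the soundness of intuitionistic logic for set models, $\mathrm T_0$ is consistent.
\end{proof}

\noindent The proof uses only one fixed point, on $\Pow(\omega\times\omega)$. G\"odel's second incompleteness theorem gives the following.

\begin{cor}
If $\CZF+\REA$ is consistent, it does not prove that every monotone operator on $\Pow(\omega)$ has a fixed point.
\end{cor}

\noindent So the boundedness hypothesis cannot be dropped from Curi's theorem in $\CZF+\wREA$, even if leastness is dropped from its conclusion.

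\section{Concluding remarks}

The results above locate the impredicativity of Tarski's theorem in an exchange of quantifiers. That for every set of pre-fixed points there is a fixed point below them adds no strength to CZF. That one fixed point lies below all pre-fixed points takes CZF at least to $\Pi^1_2\text{-CA}_0$. The difference is visible in the interpretation. The realizer of FP guesses a set and checks that it is a fixed point, and this check is $\Sigma^1_1$, whereas a check of leastness would not be. Some such guessing is needed, since fixed points cannot in general be selected in a Borel way \cite{Gr}.

The justification obtained is a proof-theoretic reduction: any use of FP can be eliminated from a proof in $\CZF+\FP$ of a $\Pi^1_1$ sentence. It is not an interpretation of FP in Martin-L\"of type theory, of the kind that \cite{A78} provides for CZF.

Two questions are left open. The first is whether Theorem \ref{main} extends to all sentences $\forall x\,\theta(x)$ with $\theta$ restricted. The second is the exact strength of $\CZF+\wREA+\FP$. In classical Kripke--Platek set theory with the axiom Beta, fixed points of $\Sigma$-definable monotone operators yield least ones \cite{J}, but the stage comparison argument used there relies on classical logic.

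\end{document}
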